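\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{conj}[subsection]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Hilbert functions of logarithmic derivations]
{Addition results for the Hilbert function of logarithmic derivations of line arrangements}
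\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which Hilbert functions occur for the module of logarithmic derivations of an arrangement of $d$ lines. Let $d_1\le d_2$ be the two lowest degrees of the generators. We show that the natural necessary conditions are sufficient when $2d_2\ge d+d_1-4$. For arbitrary $d_1,d_2$, they become sufficient when the lower bound $2$ for the second differences is raised to $5$, or to $4$ if $d_1=d_2$. Then we determine, with no restriction, all the quadruples $(d,d_1,d_2,\tau)$ of line arrangements, where $\tau$ is the global Tjurina number. An extremal case is the conjectured existence of maximal Tjurina line arrangements of every type. All our arrangements are defined over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x,y,z]$ and let $\A:f=0$ be an arrangement of $d$ lines in $\PP^2$. In this Introduction $\A$ is \textbf{essential}, that is, its lines are not all concurrent. Consider the graded $S$-module
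$$D_0(\A)=\{\theta\in \operatorname{Der}S \mid \theta(f)=0\},$$
where a derivation has the degree of its coefficients. Let $d_1\le d_2\le\cdots$ be the degrees of its minimal generators, so that $r(\A)=d_1$ is the \textbf{minimal degree of a Jacobian relation}. The \textbf{global Tjurina number} is $\tau(\A)=\sum_p(m_p-1)^2$, where $m_p$ is the multiplicity of the intersection point $p$.

By a theorem of du Plessis and Wall \cite{dPW}, one has $\tau(\A)\le\tau(d,r)_{max}$ for $r=r(\A)$, where
$$\tau(d,r)_{max}=\begin{cases}(d-1)(d-r-1)+r^2&\text{if } r<d/2,\\ \binom d2+r(d-r-2)&\text{if } r\ge d/2.\end{cases}$$
In case of equality, $\A$ is \textbf{maximal Tjurina of type} $(d,r)$. For $r<d/2$ this means that $\A$ is free. For the other values of $r$ there is the following conjecture, see \cite[Conjecture 1.2]{DS} and \cite[Conjecture 1.6]{ADS}.

\begin{conj}\label{conjMT}
Maximal Tjurina line arrangements of type $(d,r)$ exist whenever $d/2\le r\le d-2$.
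\end{conj}

Set $k=d-r$. Using their addition theorem for $r(\A)$, Abe, Dimca and Sticlaru \cite{ADS} proved this for $k\le4$, for $d\le 3k-2$, and for $d\le4k-3$ when $k$ is odd. Sticlaru \cite{St} obtained the range $d\le 4k-6$ for all $k$, and by computer all the cases $k\le40$, with $k\le 70$ announced in the title of the preprint. Lower bounds for $\tau(\A)$ are studied in \cite{Dmin}, and possible Tjurina and Betti numbers in \cite{MN}.

Both $r(\A)$ and $\tau(\A)$ can be read off the Hilbert function of $D_0(\A)$, which carries the same information as that of the Milnor algebra $S/(f_x,f_y,f_z)$. So Conjecture \ref{conjMT} is an extremal case of a wider question, the subject of this paper: which Hilbert functions occur?

\begin{definition}
A sequence of integers $(d_1,d_2;c_1,\ldots,c_N)$ is \textbf{admissible} in degree $d$ if
$$N=d_1+d_2-d+1\ge0 \quad\text{and}\quad d_1\le d_2\le c_1\le\cdots\le c_N\le d-2.$$
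It is the \textbf{character} of the arrangement $\A$ of $d$ lines if
\begin{equation}\label{HS}
\sum_k\dim D_0(\A)_k\,t^k=\frac{t^{d_1}+t^{d_2}}{(1-t)^3}+\frac{t^{c_1}+\cdots+t^{c_N}}{(1-t)^2}.
\end{equation}
\end{definition}

Every essential arrangement has a unique character, see Proposition \ref{propchar}. This is a reformulation of known restrictions, see \cite{Sch} and \cite[Section 2]{DS}, and the name is borrowed from the numerical character of Gruson and Peskine. Free arrangements have $N=0$. Maximal Tjurina arrangements with $r\ge d/2$ have the constant character $(r,r;r,\ldots,r)$, by \cite[Theorem 3.1]{DS}. Our first main result goes in the converse direction.

\begin{thm}\label{thmH}
Let $(d_1,d_2;c_1,\ldots,c_N)$ be admissible in degree $d$. It is the character of an arrangement of $d$ lines defined over $\Q$ in each of the following cases.
\begin{enumerate}
\item $2d_2\ge d+d_1-4$.
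\item Every integer $k$ with $d_2<k<d-2$ occurs at least three times among the $c_i$.
\item $d_1=d_2$, and every integer $k$ with $d_2<k<d-2$ occurs at least twice among the $c_i$.
\end{enumerate}
\end{thm}

Case (1) classifies the Hilbert functions completely in that range of $d_1,d_2$. To interpret (2) and (3), note that the second difference of the Hilbert function in degree $k\ge d_2$ is $2+\#\{i\mid c_i=k\}$. Thus, for $d_2<k<d-2$, the lower bound $2$ is necessary, while the lower bound $5$, respectively $4$, is sufficient.

We do not know whether \emph{every} admissible sequence is a character. Our second main result says that this is so as far as $d_1$, $d_2$ and $\sum c_i$ are concerned.

\begin{thm}\label{thmT}
Given integers $d,d_1,d_2,\tau$, there is an essential line arrangement with these invariants if and only if $d_1\le d_2\le d-2$, $d_1+d_2\ge d-1$ and
$$0\le \tau-\binom d2-\binom{d-1-d_1}2-\binom{d-1-d_2}2\le (d_1+d_2-d+1)(d-2-d_2).$$
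The arrangement can be chosen to be defined over $\Q$.
\end{thm}

\begin{cor}\label{corT}
For $1\le r\le d-2$, the Tjurina numbers of the arrangements of $d$ lines with $r(\A)=r$ are exactly the integers $\tau$ such that
$$\binom d2+\binom{d-1-r}2\le\tau\le\tau(d,r)_{max}.$$
In particular, Conjecture \ref{conjMT} holds.
\end{cor}

In section 2 we extend the addition theorem of \cite{ADS} from $r(\A)$ to the Hilbert function, see Theorem \ref{thmadd}. We also show how to add a whole arrangement at once, see Proposition \ref{proptight}. In section 3 we prove Theorem \ref{thmH}, using lines dual to points on a cubic curve. In section 4 we glue small blocks of parallel lines into arbitrarily large maximal Tjurina arrangements, and deduce Theorem \ref{thmT}. No computer calculation is used.

\section{Line arrangements}

\subsection{Preliminaries}
Arrangements are now nonempty, but not necessarily essential. We write $u_+=\max(u,0)$, we set $\binom u2=0$ for $u<2$, and $[u,v]$ denotes an interval of integers.

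Let $E_\A$ be the rank 2 vector bundle associated with $D_0(\A)$. Then $E_\A(1)\subset T_{\PP^2}$ is the sheaf of vector fields tangent to all the lines of $\A$, and $E_\A^\vee=E_\A(d-1)$. We set
$$\delta(\A)=\tau(\A)-\binom d2=\sum_p\binom{m_p-1}2$$
and, using Serre duality,
$$\sigma_j(\A)=\dim D_0(\A)_{d-3-j}=h^2(E_\A(j-1)).$$
The bundle $E_\A$ is the kernel of the surjection $\OO^3\to\mathcal J(d-1)$, where $\mathcal J$ is the Jacobian ideal sheaf, of colength $\tau(\A)$. This gives
\begin{equation}\label{chi}
\chi(E_\A(j-1))=\delta(\A)-j(d-2-j).
\end{equation}

Let $\A=\A'\cup\{H\}$ with $H\notin\A'$. The \textbf{excess} of $H$ with respect to $\A'$ is
$$e=e_{\A'}(H)=|\A'|-|\A^H|=\sum_{p\in\A^H}(m_p(\A')-1),$$
where $\A^H$ is the set of points in which $H$ meets the lines of $\A'$. Clearly $\delta(\A)=\delta(\A')+e$. The restriction of derivations to $H$, taken modulo the Euler derivation, gives the exact sequence
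\begin{equation}\label{seqB}
0\to E_{\A'}(-1)\to E_\A\to\OO_H(e+2-d)\to0,
\end{equation}
see \cite{Sch}. Dualizing and twisting, we get
\begin{equation}\label{seqA}
0\to E_\A\to E_{\A'}\to\OO_H(-e)\to0.
\end{equation}
So $H^1(E_\A(k))$ injects into $H^1(E_{\A'}(k))$ for $k<e$. Starting from one line, for which $E=\OO^2$, we see that $H^1(E_\A(k))=0$ for every $\A$ and every $k<0$. Hence
\begin{equation}\label{neg}
\sigma_j(\A)=\delta(\A)-j(d-2-j)\quad\text{for } j\le0.
\end{equation}

\subsection{The character of an arrangement}
For an admissible sequence we always use the notation
$$a=d-2-d_1,\qquad b=d-2-d_2,\qquad e_i=d-2-c_i.$$
Admissibility means that $a\ge b\ge e_1\ge\cdots\ge e_N\ge0$ and $d=a+b+N+3$.

\begin{prop}\label{propchar}
An essential arrangement $\A$ has a unique character. Its first two terms are the two lowest degrees of the generators of $D_0(\A)$, and
\begin{equation}\label{delta}
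\delta(\A)=\binom{a+1}2+\binom{b+1}2+\sum_{i=1}^Ne_i.
\end{equation}
\end{prop}

\proof
Let $\theta_1,\theta_2$ be the first two minimal generators, of degrees $d_1,d_2$. The coefficients of $\theta_1$ are coprime, so $\theta_1,\theta_2$ are independent over $S$. Two general linear forms $\ell,\ell'$ form a regular sequence on the reflexive module $D_0(\A)$. Hence the second difference of its Hilbert function is
$$g(k)=\dim\big(D_0(\A)/(\ell,\ell')D_0(\A)\big)_k.$$
We have $g(k)=0$ for $k<d_1$ and $g(k)=1$ for $d_1\le k<d_2$. Evaluation at the point $\ell=\ell'=0$, where $\theta_1,\theta_2$ are independent, gives $g(k)\ge2$ for $k\ge d_2$. By \eqref{neg}, $g(k)=2$ for $k\ge d-1$.

So $d_2\le d-1$, and \eqref{HS} holds when each $k\in[d_2,d-2]$ is listed $g(k)-2$ times among the $c_i$. Uniqueness is clear from the shape of $g$. The equality \eqref{HS} reads
\begin{equation}\label{sigma}
\sigma_j(\A)=\binom{a+1-j}2+\binom{b+1-j}2+\sum_{i=1}^N(e_i-j)_+ .
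\end{equation}
Comparing with \eqref{neg} for $j=0,-1$, we get \eqref{delta} and $N=d_1+d_2-d+1$. Finally, $d_2=d-1$ would give $N=0$ and $d_1=0$, which is impossible for $\A$ essential.
\endproof

By \eqref{neg} and \eqref{sigma}, an arrangement $\A$ of $d$ lines has a given admissible sequence as its character if and only if
\begin{equation}\label{list}
\sigma_j(\A)=\sum_{e\in\Lambda}(e-j)_+\quad\text{for all } j\ge0,
\end{equation}
where $\Lambda$ is the following list of $d$ integers:
$$\Lambda=(0,0,0,\ 1,\ldots,a,\ 1,\ldots,b,\ e_1,\ldots,e_N).$$

\subsection{Addition theorems}
For $j\ge e$, the first claim below gives $\sigma_j(\A)=\sigma_j(\A')$. This contains the addition theorem for $r(\A)$ in \cite[Theorem 3.3]{ADS}.

\begin{thm}[Addition theorem for the Hilbert function]\label{thmadd}
Let $\A=\A'\cup\{H\}$ and $e=e_{\A'}(H)$.
\begin{enumerate}
\item For all $j$ one has $\sigma_j(\A')\le\sigma_j(\A)\le\sigma_j(\A')+(e-j)_+$.
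\item Assume that $e_\B(H)=e$ for some $\B\subset\A'$ which is free, or is obtained from a free arrangement by successive additions of lines of excess at least $e$. Then $\sigma_j(\A)=\sigma_j(\A')+(e-j)_+$ for all $j$.
\end{enumerate}
\end{thm}

\proof
For (1), take sections in \eqref{seqB} twisted by $d-3-j$. The upper bound is attained for all $j$ as soon as some section of $E_\A(d-2-e)$ has a nonzero image in $H^0(\OO_H)$.

In (2), the sequence \eqref{seqA} gives $H^1(E_\B(e-2))=0$, and so $H^1(E_\B(|\B|-2-e))=0$ by duality. By \eqref{seqB}, there is a logarithmic derivation of $\B\cup\{H\}$ of degree $|\B|-1-e$ whose restriction to $H$ is nonzero modulo the Euler derivation. Its product with the equation of $\A'\setminus\B$ is the required section.
\endproof

\begin{definition}
Let $n\ge1$. An arrangement $\A$ is \textbf{$n$-tight} if $H^i(E_\A(n-1))=0$ for all $i$. Two arrangements $\A_1,\A_2$ are \textbf{transversal} if every line of $\A_1\setminus\A_2$ meets every line of $\A_2\setminus\A_1$ in a double point of $\A_1\cup\A_2$.
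\end{definition}

If $\A$ is $n$-tight, then the definition of $\sigma_j$ and \eqref{chi} give
\begin{equation}\label{tight}
\sigma_j(\A)=0\ \text{ for } j\ge n,\qquad \delta(\A)=n(d-n-2).
\end{equation}
The first claim below is a form of \cite[Proposition 4.3]{ADS}.

\begin{prop}\label{proptight}
\begin{enumerate}
\item The addition of a line of excess $n$ preserves $n$-tightness.
\item If $\A_1,\A_2$ are transversal, and $\A_1$, $\A_2$, $\A_1\cap\A_2$ are $n$-tight, then $\A_1\cup\A_2$ is $n$-tight.
\end{enumerate}
\end{prop}

\proof
The claim (1) follows from \eqref{seqA}, since $\OO_H(-1)$ has no cohomology. For (2) it is enough to show that the sequence
$$0\to E_{\A_1\cup\A_2}\to E_{\A_1}\oplus E_{\A_2}\to E_{\A_1\cap\A_2}\to0$$
is exact, the last map being the difference. Only the surjectivity needs a proof. Near a point lying on no line of $\A_1\setminus\A_2$ we have $E_{\A_1}=E_{\A_1\cap\A_2}$, and similarly with the indices exchanged. Any other point lies on exactly two lines, say $x=0$ in $\A_1$ and $y=0$ in $\A_2$. There $\partial_y$ is tangent to $\A_1$, $\partial_x$ is tangent to $\A_2$, and these two fields generate $T_{\PP^2}$.
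\endproof

\section{Arrangements with a given Hilbert function}

We use the classical fact, familiar from the orchard problem, that collinearity on a cubic curve is expressed by a group law. The cubic is first a conic together with a tangent line, and then a cuspidal cubic. In both cases the excesses are prescribed by the following lemma.

\begin{lem}\label{lemwalk}
Let $m\ge b+1$ and $b\ge e_1\ge\cdots\ge e_M\ge1$. There are distinct odd integers $t_1,\ldots,t_{m+M}$, the first $m$ of which are $-1,1,-3,3,\ldots$, such that for each $i\in[1,M]$ exactly $e_i$ indices $l<m+i$ satisfy
$$-2b\le t_{m+i}+t_l\le 2b-2.$$
\end{lem}

\proof
Set $z_k=k-\frac12$ for $k\in[1-m,m]$, and continue by the rules
$$z_{m+i}=z_{m+i-2e_i}+2b,\qquad z_{1-k}=-z_k.$$
The index $m+i-2e_i$ lies in $[1-m,m+i-2]$ and increases strictly with $i$, and $z_{m+1}>z_m$. By induction, the sequence $(z_k)$ is strictly increasing and $z_k\in k-\frac12+2\Z$.

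Put $t_k=(-1)^kz_k-\frac12$. These are odd integers, distinct for $k\ge1$, and $t_{1-k}=t_k$. Let $k=m+i$. The numbers $t_1,\ldots,t_{k-1}$ are, in another order, the $t_l$ with $l=k-1,k-3,\ldots,3-k$. For such an $l$ we have $|t_k+t_l+1|=z_k-z_l$. The required condition is therefore $z_k-z_l<2b$, that is, $l>k-2e_i$. It holds for exactly $e_i$ of these values of $l$.
\endproof

\subsection{Lines tangent to a conic}

\proof[Proof of Theorem \ref{thmH} (1)]
The hypothesis says that $a+2\ge2b$. Take the $2b$ lines $x=c$ with $c\in[-2b,2b-2]$ even, and $a+2-2b$ lines $x=c$ with $c$ odd. Apply Lemma \ref{lemwalk} to the positive $e_i$, with $m=b+1$, and consider the lines
$$H_k:\ y=t_kx-t_k^2 .$$
No three of them are concurrent, and $H_k$ meets $H_l$ at $x=t_k+t_l$, an even integer.

Any two of $H_1,\ldots,H_{b+1}$ meet on one of the chosen vertical lines. Together with the vertical lines they form a supersolvable, hence free, arrangement with exponents $b+1$ and $a+1$, see \cite{OT}. For it, $\sigma_j=\binom{a+1-j}2+\binom{b+1-j}2$.

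Now add $H_{b+2},H_{b+3},\ldots$, and then one generic rational line for each $e_i=0$. The successive excesses are $e_1\ge\cdots\ge e_N$. Theorem \ref{thmadd} (2), with $\B=\A'$ at each step, gives \eqref{sigma}.
\endproof

\begin{ex}
Take the lines $x=c$ for $c=-6,-4,\ldots,4$, and the lines $y=tx-t^2$ for $t=\pm1,\pm3,\pm5,-11$. These $13$ lines have the character $(7,8;8,8,10)$.
\end{ex}

\subsection{Lines dual to points on a cuspidal cubic}
For a finite set $Z\subset\Z$, let $\A_Z$ consist of the lines
$$L_t:\ t^3+tx+y=0,\qquad t\in Z.$$
It has only double and triple points, none of them at infinity. Three lines $L_{t_1},L_{t_2},L_{t_3}$ are concurrent if and only if $t_1+t_2+t_3=0$. In that case they meet at
\begin{equation}\label{xy}
x=t_1t_2+t_2t_3+t_3t_1,\qquad y=-t_1t_2t_3,
\end{equation}
and the linear relation among their equations has the coefficients $t_2-t_3$, $t_3-t_1$, $t_1-t_2$. The next estimate takes the place of the free arrangement in the previous proof.

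\begin{prop}\label{propcubic}
If $j\ge1$ and $|Z|\ge4j$, then
$$\sigma_j(\A_Z)\ge\delta(\A_Z)-j|Z|+2j^2+j.$$
\end{prop}

\proof
Applying a derivation to the equations of the lines gives an exact sequence
$$0\to E_{\A_Z}\to T_{\PP^2}(-1)\to\bigoplus_{t\in Z}\OO_{L_t}\to\bigoplus_{p}\C_p\to0.$$
Here $p$ runs over the $\delta(\A_Z)$ triple points, and the last map is given at $p$ by the above linear relation. Indeed, in local coordinates at a triple point, the map
$$\OO^2\to\OO/(x)\oplus\OO/(y)\oplus\OO/(x+y),\qquad (g,h)\mapsto(g,h,g+h),$$
has cokernel $\C$, while at the other points the corresponding map is onto.

Twist by $j-1$. The sheaves $T_{\PP^2}(j-2)$ and $\OO_{L_t}(j-1)$ have no higher cohomology, so
$$\sigma_j(\A_Z)=\delta(\A_Z)-j|Z|+\dim K.$$
Here $K$ is the space of families $(f_t)_{t\in Z}$ of polynomials in $x$ of degree less than $j$ such that
$$(t_2-t_3)f_{t_1}(x)+(t_3-t_1)f_{t_2}(x)+(t_1-t_2)f_{t_3}(x)=0$$
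at every triple point. We must show that $\dim K\ge2j^2+j$.

Give $t,x,y$ the weights $1,2,3$. Let $W$ be the space of polynomials $F(t,x)$ of weight at most $6j-2$ and of degree less than $j$ in $x$. Then
$$\dim W=\sum_{l=0}^{j-1}(6j-1-2l)=5j^2.$$
On the plane $t_1+t_2+t_3=0$, with $x,y$ as in \eqref{xy}, consider
$$\Phi(F)=(t_2-t_3)F(t_1,x)+(t_3-t_1)F(t_2,x)+(t_1-t_2)F(t_3,x).$$
This polynomial is alternating. So it is the product of the Vandermonde determinant and a polynomial in $x,y$ of weight at most $6j-4$. The latter form a space of dimension $\sum_{l=1}^j(6l-4)=3j^2-j$. Hence $\dim\ker\Phi\ge2j^2+j$, and it remains to show that the map
$$\ker\Phi\to K,\qquad F\mapsto(F(t,x))_{t\in Z},$$
is injective.

Suppose that $F\ne0$ is mapped to zero. Then $F$ is divisible by $\prod_{c\in Z}(t-c)$. Its part $F_0$ of top weight is therefore divisible by $t^{4j}$, and $\Phi(F_0)=0$. This is a relation among $t_1^{4j},t_2^{4j},t_3^{4j}$ whose coefficients are nonzero forms of degree less than $2j$. Setting $t_1=1$ and $t_2=u$, we get
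$$A+Bu^{4j}+C(1+u)^{4j}=0$$
with $A,B,C\in\C[u]$ nonzero of degree less than $2j$. Differentiating $2j$ times gives $B_1u^{2j}+C_1(1+u)^{2j}=0$, with $B_1,C_1$ nonzero of degree less than $2j$. This is impossible.
\endproof

\proof[Proof of Theorem \ref{thmH} (2) and (3)]
By (1) we may assume $b\ge1$. In case (2), remove from $e_1,\ldots,e_N$ three copies of each of $1,\ldots,b-1$. In case (3), remove two copies of each, and insert one more term equal to $b$. Let $e'_1\ge\cdots\ge e'_M$ be the positive terms of the new list.

Start with the $4b$ lines $L_t$, $t\in[1-2b,2b]$, taken in the order $0,1,-1,2,-2,\ldots,2b$. The first one is given the excess $0$. For $k\ge1$, counting the pairs of earlier numbers with sum $\mp k$ shows that $L_k$ has excess $\lfloor(k-1)/2\rfloor$ and $L_{-k}$ has excess $\lceil k/2\rceil$. So the excess $0$ occurs three times, each of $1,\ldots,b-1$ occurs four times, and $b$ occurs once.

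Apply Lemma \ref{lemwalk} to the $e'_i$ with $m=2b$. Then $t_1,\ldots,t_{2b}$ are the odd numbers in $[1-2b,2b]$. Add the lines $L_t$ for $t=t_{2b+1},\ldots,t_{2b+M}$, and call the result $\A_Z$. A triple with sum zero which contains an odd number consists of two odd numbers and an even one, and the even numbers in $Z$ are those in $[2-2b,2b]$. Hence the new lines have the excesses $e'_1,\ldots,e'_M$.

We claim that
\begin{equation}\label{exact}
\sigma_j(\A_Z)=\sum(e-j)_+\quad\text{for } j\ge0,
\end{equation}
where $e$ runs over the excesses of all the lines. The inequality $\le$ follows from Theorem \ref{thmadd} (1). This settles the case $j>b$, and the case $j=0$ follows from \eqref{neg}.

For $1\le j\le b$, let $Z_j\subset Z$ be obtained by stopping before the first $e'_i<j$. Summing over the lines of $\A_{Z_j}$, we have
$$\sum(j-e)_+=3j+4\binom j2=2j^2+j.$$
So Theorem \ref{thmadd} (1) and Proposition \ref{propcubic} give
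$$\sigma_j(\A_Z)\ge\sigma_j(\A_{Z_j})\ge\sum(e-j)+\sum(j-e)_+=\sum(e-j)_+ .$$
The omitted lines contribute nothing to the last sum, and \eqref{exact} follows.

Next add a generic rational line for each $e_i=0$. In case (2), add also $a$ generic rational lines through the double point $L_{-1}\cap L_2$. These have the excesses $1,\ldots,a$. Theorem \ref{thmadd} (2) applies to all these additions, with $\B$ a single line or a set of concurrent lines. In both cases the list of all the excesses is now $\Lambda$, up to order, so \eqref{list} holds.
\endproof

\section{Applications to Tjurina numbers}

Fix $n\ge1$ and write tight for $n$-tight. Our arrangements now contain the line at infinity $L_\infty$. A \textbf{pencil} is a finite set of parallel affine lines. A \textbf{grid} consists of $L_\infty$ and two pencils in different directions. A grid is supersolvable, with the sizes of its pencils as exponents. Hence it is tight if both sizes lie in $\{n,n+1\}$.

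A \textbf{ladder} for $\A$ is a pencil $\{H_1,\ldots,H_n\}$, in a direction not occurring in $\A$, with $e_\A(H_i)=i$. If its lines are added in the order $H_n,\ldots,H_1$, each has excess $n$, because of their common point at infinity. So adding a ladder preserves tightness. This device is used in \cite[Theorem 4.4]{ADS} and is formalized in \cite[Lemma 4.1]{St}.

\begin{prop}\label{propmain}
There are tight arrangements $\TT_0,\TT_1,\ldots$ with
$$|\TT_0|=2n+3,\qquad 1\le|\TT_{i+1}|-|\TT_i|\le n,$$
each of which has a ladder and contains two pencils of exactly $n+1$ lines. They and their ladders are defined over $\Q$.
\end{prop}

The proof takes up the next three subsections.

\subsection{Four ladders on a grid}\label{small}
Let $\G$ be the grid $x\in[0,n]$, $y\in[0,n-1]$. For $i\in[0,n-1]$, the line $x+y=2i$ has excess $\min(2i+1,2n-2i)$, so these lines form a ladder. Let $\G'$ be the union of $\G$ with this ladder.

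\begin{lem}\label{lem3}
Some $n$ of the lines $3x+y=2t$, $t\in\Z$, form a ladder for $\G'$.
\end{lem}

\proof
Use $x$ as a coordinate on such a line. The three pencils of $\G'$ cut on it the sets
$$I_1=[0,n],\qquad I_2=[t-n+1,t],\qquad I_3=\{(2t-y)/3\mid y\in[0,n-1]\}.$$
Its excess is $e(t)=|I_1\cap I_2|+|I_3\cap(I_1\cup I_2)|$. Put $m=\lfloor n/3\rfloor$ and $\nu(t)=|I_3\cap\Z|\in\{m,m+1\}$.

For $-1\le t\le2n$, the set $I_1\cup I_2$ is an interval containing $I_3\cap\Z$. So for $i\in[0,n]$ we have $e(t)=i+\nu(t)$ both at $t=i-1$ and at $t=2n-i$. These two values of $t$ have sum $2n-1$. We now work modulo $3$.
\begin{itemize}
\item If $n\equiv0$, then always $\nu(t)=m$.
\item If $n\equiv1$, then $\nu(t)=m$ unless $t\equiv0$. So $\nu=m$ for at least one of the two values.
\item If $n\equiv2$, then $\nu(t)=m+1$ unless $t\equiv1$. So $\nu=m+1$ for at least one of the two values.
\end{itemize}
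In each case $e$ takes all the values in $[m+1,n]$.

For $i\in[1,m]$ take $t=3i-2-n<0$. Then $I_1$ misses $I_2\cup I_3$ and $I_2\cap I_3=[t-i+1,t]$, so $e(t)=i$.
\endproof

Call the lines of these two ladders black. Reflect them by $x\mapsto n-x$ if $n$ is odd, and by $y\mapsto n-1-y$ if $n$ is even. This preserves $\G$ and yields white lines, of the form $x-y=c$ or $3x-y=c$ with $c$ odd.

A black line and a white line meet in an affine point whose coordinate $x$ has an even denominator. Two lines of the same colour, or a coloured line and a line of $\G$, can only meet at infinity or at a point with $3x\in\Z$. So black and white lines meet in double points, and do not affect each other's excesses. The four ladders can therefore be added to $\G$ one after the other.

A generic horizontal line has excess $n$ and does not affect the ladders. Adding it, we get arrangements as in Proposition \ref{propmain} of sizes
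\begin{equation}\label{sizes}
2n+3,\quad 3n+3,\quad 4n+3,\quad 5n+3.
\end{equation}

\subsection{A block with a parameter}
Put $p=\lfloor n/2\rfloor$ and $q=\lceil n/2\rceil$, and let $\xi$ be irrational. In affine coordinates $X,Y$, let $\KK$ consist of $L_\infty$ and the pencils
\begin{align*}
P&:\ X\in[0,p]\cup(\xi+[1,q]),\\
Q&:\ Y\in[1,p]\cup(\xi+[1,q]),\\
R&:\ X-Y\in[-p,q-1].
\end{align*}
They have $n+1$, $n$ and $n$ lines respectively.

\begin{lem}\label{lemK}
The arrangement $\KK$ is tight, and each of the pencils
$$R':\ X+Y-\xi\in[1,n],\qquad R'':\ \frac{X+Y+q-1}2\in[0,n-1]$$
is a ladder for it. All this remains true if the line $X-Y=q$ is added to $R$.
\end{lem}

\proof
The line $X-Y=s$ contains $n-2s$ affine vertices of the grid $P\cup Q$ for $s\in[0,q-1]$, it contains $n+1+2s$ of them for $s\in[-p,-1]$, and none for $s=q$. So $R$ is a ladder for this grid, and the extra line then has excess $n$. This proves tightness.

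The line $X+Y=\xi+t$ contains $2t-1$ vertices for $t\in[1,q]$, and $2(n+1-t)$ for $t\in[q+1,n]$. It meets $R$ in points with $X,Y\in\xi/2+\Q$, which are not on $P\cup Q$. So $R'$ is a ladder.

A line of $R''$ is $X+Y=t$ with $t\equiv q-1\pmod 2$ and $1-q\le t\le2p+q-1$. Use $X-Y$ as a coordinate on it. The lines of $P\cup Q$ involving $\xi$, and the lines $X-Y=s$ with $s\not\equiv t \pmod 2$, meet it in simple points of $\KK$. The other $2p+q+1$ affine lines cut on it three progressions with step $2$, namely
$$\{-t,\ldots,2p-t\},\qquad\{t-2p,\ldots,t-2\},\qquad\{1-q,\ldots,q-1\}.$$
For $t\le p$ their union is $\{t-2p,\ldots,2p-t\}$, and the excess is $q+t$. For $t>p$ their union is $\{-t,\ldots,t-2\}$, and the excess is $2p+q+1-t$. The first case gives all the odd numbers in $[1,n]$, and the second all the even ones.
\endproof

\subsection{Gluing the blocks}
Choose real numbers $\xi_1,\xi_2,\ldots$ which, together with $1$, are linearly independent over $\Q$. Let $V$ be the $\Q$-span of the functions $x,y,\xi_1,\xi_2,\ldots$ on the affine plane. Each affine line below has an equation $\phi=c$ with $\phi\in V$ and $c\in\Q$. We call $\phi$, taken up to a rational factor, its \textbf{class}.

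Three lines through an affine point have linearly dependent classes. Indeed, a rational relation among the linear parts gives a combination of the classes which is constant. Evaluated at the point, this constant lies in $V\cap\Q=0$.

Set $\epsilon_1=1$ and $\epsilon_k=-1$ for $k\ge2$, and define
$$w_0=y+2x,\qquad w_1=y,\qquad w_{k+1}=\tfrac12(\epsilon_kx+w_k+w_{k-1}+\xi_k).$$
By \emph{the pencil $\phi$} we mean a pencil of lines $\phi=c$, where $c$ runs over a rational progression with step $1$. Let $\CC_0$ consist of $L_\infty$ and the pencils
$$w_0\in[0,n],\qquad -w_1\in[0,n-1],\qquad x\in[0,n-1].$$
This is $\G'$ in other coordinates, so it is tight.

Suppose that $\CC_{k-1}$ has been constructed, and write
$$u=\epsilon_kx,\qquad v=w_k,\qquad w=w_{k-1},\qquad\xi=\xi_k.$$
It contains pencils $u,v,w$ of $n$ lines each, except that $w_0$ has $n+1$ lines. \textbf{Step $k$} of the construction has three parts.
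\begin{itemize}
\item[(a)] Choose $X,Y$ with $X-Y\in u+\Q$ and $X+Y-\xi\in v+\Q$, so that $R$ and $R'$ become the pencils $u$ and $v$. Put $\CC_{k-1}^+=\CC_{k-1}\cup P\cup Q$.
\item[(b)] Take a second copy of $\KK$, in coordinates $X,Y'$ with $X-Y'\in-w+\Q$. Its first pencil is the same $P$, and we choose $Y'$ so that its third pencil is the pencil $w$, using the extra line if $k=1$. Call its second pencil $Q'$, and write $Z_1$ for its ladder $R''$. Then $Z_1$ is a pencil $w_{k+1}$. Put $\CC_k=\CC_{k-1}^+\cup Q'\cup Z_1$.
\item[(c)] Let $Z_2$ be the pencil $w_{k+1}+v$ formed by the first $n$ diagonals, counted from a corner, of the grid given by $Z_1$ and $v$. Similarly, let $Z_3$ be the pencil $w_{k+1}+v+w$ formed by the first $n$ diagonals of the grid given by $Z_2$ and $w$. Each is a ladder for its grid. These two pencils are not kept in $\CC_k$.
\end{itemize}

The new lines have classes $\xi+\alpha u+\beta v+\gamma w$, with $(\alpha,\beta,\gamma)$ as follows.
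$$\begin{array}{c|c|c|c|c|c}
P&Q&Q'&Z_1&Z_2&Z_3\\ \hline
\pm(1,1,0)&\pm(-1,1,0)&\pm(1,1,2)&(1,1,1)&(1,3,1)&(1,3,3)
\end{array}$$
We denote the two classes of $P$ by $P_\pm$, and similarly for $Q$ and $Q'$. The next two lemmas show that there are no unintended incidences.

\begin{lem}\label{lemdir}
For $k\ge1$, the pencils of $\CC_k^+$, together with the pencils $Z_2,Z_3$ of step $k$, have pairwise distinct directions.
\end{lem}

\proof
Apart from the pencil $x$, each of them has a linear part proportional to $y+\lambda x$ with $\lambda\in\Q$. For $w_i$ we get numbers $\lambda_i$ with
$$\lambda_0=2,\qquad\lambda_1=0,\qquad2\lambda_{i+1}=\lambda_i+\lambda_{i-1}+\epsilon_i.$$
So $\lambda_i$ has $2$-adic order $1-i$ for $i\ge2$. The pencils $P,Q,Q'$ of step $i$ give $\lambda_i\pm1$ and $\mu_i=(\lambda_i+2\lambda_{i-1}+\epsilon_i)/3$.

The values of nonnegative order are $2,0,\pm1,5/3$. For $i\ge2$, those of order $1-i$ are among $\lambda_i,\lambda_i\pm1,\mu_i$. These are distinct, since $\mu_i-\lambda_i$ equals $-4/3$ for $i=2$ and has order $2-i<0$ for $i\ge3$.

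Finally, $Z_2$ gives $(\lambda_{k+1}+\lambda_k)/2$, whose order $-k-1$ does not occur in $\CC_k^+$. The pencil $Z_3$ gives $\lambda_{k+1}-\epsilon_k/3$, of order $-k$, and the only values of this order in $\CC_k^+$ are $\lambda_{k+1}$ and $\lambda_{k+1}\pm1$.
\endproof

\begin{lem}\label{leminc}
The following hold in step $k$.
\begin{enumerate}
\item Let $\B$ be a set of lines whose classes do not involve $\xi$. If an affine point of multiplicity at least $3$ of $\B\cup P\cup Q$ lies on $P\cup Q$, then any line of $\B$ through it has class $u$ or $v$.
\item Add $Q',Z_1,Z_2,Z_3$ to $\CC_{k-1}^+$, in this order. If a new line passes through an affine intersection point of two earlier lines, then these belong to the following pencils:
$$P,w\ \text{ for } Q';\qquad P,Q',w\ \text{ for } Z_1;\qquad Z_1,v\ \text{ for } Z_2;\qquad Z_2,w\ \text{ for } Z_3.$$
\end{enumerate}
\end{lem}

\proof
Among the classes of three lines through an affine point, it is impossible that exactly one involves $\xi$, since the other two are not proportional. In (1), the point therefore lies on both $P$ and $Q$. The difference of their classes is $\pm2u$ or $\pm2v$, which proves (1).

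For (2), define the slope of $\alpha u+\beta v+\gamma w$ to be $(\beta+\gamma)/(\alpha+2\gamma)$. This depends only on the vector, because $w=v+2u$ for $k=1$, while $u,v,w$ are independent for $k\ge2$. The vectors $u,v,w$ have the slopes $0,\infty,1/2$. The slopes of the differences between the new classes and the earlier ones involving $\xi$ are as follows.
$$\begin{array}{c|cccccccc}
&P_+&P_-&Q_+&Q_-&Q'_+&Q'_-&Z_1&Z_2\\ \hline
Q'_+&\mathbf{1/2}&2/3&1/3&1\\
Z_1&\mathbf{1/2}&3/4&1/4&3/2&\mathbf{1/2}&5/8\\
Z_2&3/2&5/4&3/4&5/2&-1/2&7/8&\boldsymbol\infty\\
Z_3&5/6&7/8&5/8&7/6&3/2&3/4&1&\mathbf{1/2}
\end{array}$$
The row for $Q'_-$ is that for $Q'_+$ with the subscripts $\pm$ exchanged. From the list of classes we see also that each of these differences is $\alpha u+\beta v+\gamma w$ with $\alpha\gamma\ge0$. We need the following fact.

\medskip
\noindent$(*)_k$\quad If a class of $\CC_{k-1}$ equals $\alpha u+\beta v+\gamma w$ with $\alpha\gamma\ge0$, then it is proportional to $u$, $v$ or $w$.
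\medskip

For $k=1$ there are no other classes. For $k=2$, any other class of $\CC_1$ is congruent modulo $v=w_2$ to $Ax+By$ with $AB>0$. This is clear for $w_0$, and for the remaining six classes it says that the row $Z_1$ of the table for step 1 is positive. Since now $u=-x$ and $w=y$, we get $(*)_2$.

Assume $(*)_k$ for some $k\ge2$. The span of $x,w_{k+1},w_k$ is the span of $u,v,\xi+w$. It contains no class of $P,Q,Q'$, since these have $\gamma\ne1$. A class of $\CC_{k-1}$ in it lies in the span of $u,v$, so it is $u$ or $v$ by $(*)_k$. This proves $(*)_{k+1}$.

Now take three lines as in (2). If both earlier classes involve $\xi$, then two differences in one row are proportional, and so have the same slope. If only one does, then a difference is proportional to a class of $\CC_{k-1}$. This class is $u$, $v$ or $w$ by $(*)_k$, and the slope is $0$, $\infty$ or $1/2$. In both cases only the bold entries are possible, and they give the pencils listed in (2).
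\endproof

\proof[Proof of Proposition \ref{propmain}]
Assume that $\CC_{k-1}$ is tight. By Lemmas \ref{lemdir} and \ref{leminc} (1), it is transversal to $\KK\cup R'$, and their intersection is the tight grid given by $u$ and $v$. So $\CC_{k-1}^+$ is tight, by Lemma \ref{lemK} and Proposition \ref{proptight} (2).

By Lemmas \ref{lemdir} and \ref{leminc} (2), $\CC_{k-1}^+$ is transversal to the second copy of $\KK$, and their intersection is the tight grid given by $P$ and $w$. So $\CC_{k-1}^+\cup Q'$ is tight. The lines of $Z_1$ have the same excess for it as for that copy of $\KK$. Hence $Z_1$ is a ladder for it, and $\CC_k$ is tight.

In the same way, $Z_2$ is a ladder for $\CC_k$ and $Z_3$ is a ladder for $\CC_k\cup Z_2$. By Lemma \ref{lemdir}, and Lemma \ref{leminc} (1) for step $k+1$, this remains true with $\CC_k^+$ in place of $\CC_k$.

We continue the list \eqref{sizes} with $\CC_0^+\cup Q'$, which has $6n+3$ lines. Note that $|\CC_1|=7n+3$. For each $k\ge1$, with $s=|\CC_k|$, we then take
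$$\CC_k,\qquad\CC_k\cup Z_2,\qquad\CC_k\cup Z_2\cup\{L\},\qquad\CC_k^+,\qquad\CC_k^+\cup Z_2.$$
Here $L$ is a generic vertical line, which has excess $n$. The sizes are $s$, $s+n$, $s+n+1$, $s+2n+1$ and $s+3n+1$, and $|\CC_{k+1}|=s+4n+1$. All these arrangements contain the pencil $w_0$ and the pencil $P$ of step 1, each having $n+1$ lines.

Finally, each arrangement, together with its ladder, has rational directions and involves finitely many $\xi_i$. The concurrence or coincidence of some of its lines is an affine linear condition on the $\xi_i$ with rational coefficients. So generic rational values of the $\xi_i$ give the same incidences, and our proof of tightness used only the incidences.
\endproof

\subsection{The possible Tjurina numbers}

\proof[Proof of Theorem \ref{thmT}]
Let $T$ be the middle term of the inequalities, which then read $0\le T\le Nb$. The conditions are necessary by Proposition \ref{propchar}, since $T=\sum e_i$.

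For the converse, we first construct an arrangement $\B$ of $2b+3+N$ lines, containing two pencils of exactly $b+1$ lines, such that
\begin{equation}\label{goal}
\delta(\B)=b(b+1)+T,\qquad\sigma_j(\B)=0\ \text{ for } j\ge b.
\end{equation}
If $T=0$, we add $N$ generic lines to a grid with two pencils of $b+1$ lines.

If $T>0$, put $n=b$ and $M=\lceil T/b\rceil\le N$. By Proposition \ref{propmain} there is a $\TT=\TT_i$ with $|\TT|+t=2b+3+M$ for some $t\in[1,b]$. By \eqref{tight},
$$\delta(\TT)=b(b+1)+(M-t)b.$$
Complete its ladder by a generic parallel line $H_0$. Add lines $H_{g_1},\ldots,H_{g_t}$ with $b\ge g_1>\cdots>g_t\ge0$. Their successive excesses are $g_l+l-1\le b$. As the $g_l$ vary, the sum of these excesses takes every value from $tb-t(b+1-t)$ to $tb$. Since $t(b+1-t)\ge b>Mb-T$, we can make it equal to $tb-(Mb-T)$. Then add $N-M$ generic lines. In both cases, Theorem \ref{thmadd} (1) shows that \eqref{goal} holds.

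Now let $\A$ be obtained by adding $a-b$ generic lines to one of the two pencils. Their excesses are $b+1,\ldots,a$. So $|\A|=d$ and $\delta(\A)=\binom{a+1}2+\binom{b+1}2+T$, that is, $\tau(\A)=\tau$. Theorem \ref{thmadd} (1) gives
$$\sigma_j(\A)\le\binom{a+1-j}2\quad\text{for } j\ge b.$$
As $\A$ contains a grid with pencils of $a+1$ and $b+1$ lines, it also gives
$$\sigma_j(\A)\ge\binom{a+1-j}2+\binom{b+1-j}2\quad\text{for all } j.$$
Hence $\dim D_0(\A)_k=\dim S_{k-d_1}$ for $k<d_2$, while $\dim D_0(\A)_{d_2}>\dim S_{d_2-d_1}$. So the two lowest degrees of the generators are $d_1$ and $d_2$. All the generic lines can be chosen rational.
\endproof

\proof[Proof of Corollary \ref{corT}]
Here $a=d-2-r$ is fixed, $b$ runs over $[0,\min(a,r-1)]$, and $N=r-1-b$. For a given $b$, the number $\delta-\binom{a+1}2$ takes exactly the values from $\binom{b+1}2$ to $\binom{b+1}2+Nb$. Both ends increase with $b$. If $b$ is not the last value, then $N\ge1$ and the upper end is at least $\binom{b+2}2-1$. So these intervals leave no gap, and their union starts at $0$.

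The largest value of $\delta$ is $\binom{d-1-r}2+\binom r2$ when $r<d/2$, where $b=r-1$. It is $r(d-r-2)$ when $r\ge d/2$, where $b=a$. In both cases it corresponds to $\tau=\tau(d,r)_{max}$.
\endproof

\end{document}
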